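\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\Gamma}
\newcommand{\hrho}{\widehat{\rho}}

\title[Independence of higher-order signature cocycles]{A Short Proof of the Independence of Higher-Order Signature Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Horn used $\rho$-invariants of open books to construct quasimorphisms and bounded $2$-cocycles on subgroups of mapping class groups. They showed that on the Johnson subgroup, in every genus $g\geq 2$, infinitely many of these are linearly independent. We give a short proof, in which an inequality replaces their computation of twisted intersection forms. All that remains to be calculated is one intersection point of two graphs and the sign of a $2\times 2$ determinant. We also reprove the general properties of the invariants. Three of these are false as originally stated; we give a counterexample and prove corrected versions.
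\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary, let $F=\pi_1(\Sigma)$, and let $\M$ be the mapping class group of $\Sigma$ relative to $\partial\Sigma$. Signatures of surface bundles over a pair of pants give Meyer's bounded $2$-cocycle \cite{Mey}, which carries no information about the Torelli group $\I$. Cochran, Harvey and Horn \cite{CHH} found that twisted signatures do. Their construction starts from a characteristic subgroup $H\lhd F$ and a unitary representation $\psi$ of $F/H$. It produces a \textbf{higher-order $\rho$-invariant} $\rho_\psi$ and a \textbf{signature cocycle} $\sigma_\psi$ on the group $J(H)$ of mapping classes that act trivially modulo $H$.

A real function $\rho$ on a group $J$ is a \textbf{quasimorphism} if its coboundary
$$
\delta\rho(f,h)=\rho(f)+\rho(h)-\rho(fh)
$$
is bounded. Write $\widehat{Q}(J)$ for the space of quasimorphisms modulo bounded functions. Then $\delta$ induces a linear map from $\widehat{Q}(J)$ to the bounded cohomology $H^2_b(J;\R)$.

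The main result of \cite{CHH} has two halves: the $\rho_\psi$ are quasimorphisms, and infinitely many of them are independent. Here is the first half \cite[Theorem 1.1, items 0--3 and 5; Theorem 4.4]{CHH}. We put $n=\dim\psi$ if this is finite, and $n=1$ in the von Neumann case.

\begin{theorem}\label{thm:A} For all $H$ and $\psi$, the function $\rho_\psi$ is a class function on $J(H)$, and
$$
\delta\rho_\psi=\sigma_\psi,\qquad |\sigma_\psi|\leq 2n\beta_1(\Sigma).
$$
Hence $\rho_\psi$ is a quasimorphism and $\sigma_\psi$ is a bounded $2$-cocycle. For finite-dimensional $\psi$, the class $[\sigma_\psi]\in H^2(J(H);\Z)$ maps to zero in $H^2(J(H);\R)$.
\end{theorem}

For the second half, let $\Sigma$ have genus $g$ and one boundary component, and take $H=[F,F]$. Let $\epsilon:H_1(\Sigma;\Z)\to\Z$ send each element of a fixed symplectic basis to $1$. For $\omega\in U(1)$, write $\rho_\omega$ and $\sigma_\omega$ for the invariants of the character $\psi_\omega(x)=\omega^{\epsilon(x)}$. Let $\K_g=J([F,[F,F]])\subset\I$ be the Johnson subgroup, which contains the Dehn twists about separating curves.

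\begin{theorem}\label{thm:B} Let $g\geq 2$ and $\omega_k=e^{2\pi i/2^k}$ for $k\geq 1$. The cocycles $\sigma_{\omega_k}$ are linearly independent in $H^2_b(\K_g;\R)$. Consequently the $\rho_{\omega_k}$ are linearly independent in $\widehat{Q}(\K_g)$.
\end{theorem}

Restricting to even $k$ gives \cite[Theorems 5.4 and 5.5]{CHH}. Bestvina and Fujiwara \cite{BF} show that these two spaces are infinite-dimensional by a different construction, which does not address the signature classes.

The difficult half is Theorem~\ref{thm:B}, and the only earlier proof we know is the original one. That proof draws a two-parameter family of curves and finds the twisted homology of an associated Lefschetz fibration by Fox calculus and a case analysis. It then obtains the whole intersection form by handle slides and evaluates signatures of $2N\times 2N$ matrices. We need none of these steps. If $f$ is a product of $\ell$ positive separating twists, we show that the homogenized invariant satisfies
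$$
2b_+\ \leq\ \hrho(f)\ \leq\ 2(\ell-b_-),
$$
where $b_\pm$ are the indices of the twisted intersection form of the fibration. So \emph{lower} bounds on $b_\pm$ control $\hrho$ from both sides, and it is enough to exhibit a few spheres. Moreover, all our curves are images under $\M$ of one standard pair.

Several ingredients are taken from \cite{CHH}: the Lefschetz fibration and its spheres, the use of a product of two separating twists whose interaction is $|1-\omega^r|^2$, and the use of single twists to rule out homomorphisms. Our proof of Theorem~\ref{thm:A} is their Mayer--Vietoris argument, run once for all coefficients. Homogenized signatures were studied for braids by Gambaudo and Ghys \cite{GG}, and estimating a signature from small pieces is familiar for positive braids \cite{Fel,Baa}. The negative classes supplied by separating vanishing cycles appear in \cite{EK}. Twisted intersection numbers of separating curves were studied by Suzuki \cite{Suz} and by Church and Pixton \cite{CP}.

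Three items of \cite[Theorem 1.1]{CHH} remain. Item 4 identifies $\sigma_\psi(f,h)$, for connected $\partial\Sigma$, with the signature defect of the $\Sigma$-bundle $V(f,h)$ over a pair of pants. Items 6 and 7 say that $\sigma_\psi$ vanishes, and $\rho_\psi$ is a homomorphism, on $C(H)\cap\I$. Here, for connected $\partial\Sigma$, $C(H)$ is the kernel of the action of $J(H)$ on $H/[H,H]$. \emph{These three items are false as stated}: the boundary twist violates all of them (Example~\ref{ex:counter}). We prove the following in their place.

\begin{theorem}\label{thm:C} Let $f,h\in J(H)$.
\begin{enumerate}
\item[1.] If $f$ or $h$ lies in $J([H,H])$, then $\sigma_\psi(f,h)=0$. Hence $\rho_\psi$ is a homomorphism on $J([H,H])$, and $\sigma_\psi$ descends to $J(H)/J([H,H])$.
\item[2.] On the kernel of the action of $J(H)$ on $H/[H,H]$, the function $\rho_\psi$ is a homomorphism plus a bounded function.
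\item[3.] If $\partial\Sigma$ is connected, then $\sigma_\psi(f,h)$ differs from the signature defect of $V(f,h)$ by at most $2\dim H_0(\partial\Sigma;\psi)$. In particular they agree when $H_0(\partial\Sigma;\psi)=0$.
\end{enumerate}
\end{theorem}

For $H=[F,F]$ the group $J([H,H])$ is the Magnus kernel of \cite{CF}, and the introduction of \cite{CHH} suggests that it is the group that was intended. Sakasai \cite{Sak} likewise notes that additivity follows from triviality of the Magnus matrix. All references to \cite{CHH} are to the arXiv version. We do not discuss its results on homology cylinders.

\section{Definition of the $\rho$-invariants and Signature Cocycles}\label{sec:def}

\subsection{The subgroups and the $3$-manifolds}

Fix a basepoint $*\in\partial\Sigma$ and one arc from $*$ to each other boundary component. By a \emph{based path} we mean one of these arcs or a loop at $*$. The normal subgroup $J(H)\lhd\M$ consists of those $f$ with $f(p)\overline{p}\in H$ for every based path $p$. In particular $\I=J([F,F])$.

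The mapping torus and the open book of $f$ are
$$
M_f=\Sigma\times[0,1]/(x,1)\sim(f(x),0),\qquad N_f=M_f\cup(\partial\Sigma\times D^2).
$$
The opposite convention, used in \cite{CHH}, only changes the signs of $\rho_\psi$ and $\sigma_\psi$. By van Kampen's theorem $\pi_1(N_f)=F/R_f$, where $R_f$ is the normal closure of the loops $f(p)\overline{p}$. So $f\in J(H)$ exactly when $R_f\subset H$.

\subsection{The $4$-manifolds}

Let $A\subset(0,1)$ be a closed interval. Gluing along a thickened page at level $1$, by a reflection of $A$, gives
$$
W(f,h)=(N_f\times[0,1])\cup_{\Sigma\times A}(N_h\times[0,1]).
$$
Its boundary is $N_f\sqcup N_h\sqcup -N_{fh}$ and its fundamental group is $F/R_fR_h$. The union $V(f,h)$ of $M_f\times[0,1]$ and $M_h\times[0,1]$ inside it is the $\Sigma$-bundle over a pair of pants $P$ with monodromies $f$ and $h$.

\subsection{The invariants}

Let $\psi$ be either a homomorphism $F/H\to U(n)$, or a homomorphism from $F/H$ to a countable group $\G$ followed by the regular representation. In the second case $n=1$, and homology, dimension and signature are meant in the von Neumann sense (Section~\ref{sec:appendix}). For $f,h\in J(H)$, $\psi$ defines compatible coefficient systems on all the manifolds above. The \textbf{signature defect} of a compact oriented $4$-manifold $X$ with such a system is $\sigma(X;\psi)-n\sigma(X)$.

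\begin{definition} $\rho_\psi(f)$ is the $\rho$-invariant $\rho(N_f,\psi)$ of Atiyah--Patodi--Singer \cite{APS} or Cheeger--Gromov \cite{CG}, and $\sigma_\psi(f,h)$ is the signature defect of $W(f,h)$.
\end{definition}

We use only the following fact about $\rho$.

\begin{theorem}[\cite{APS,Ram,LS}]\label{thm:APS} The number $\rho(N,\psi)$ is an oriented diffeomorphism invariant of $(N,\psi)$. It is additive under disjoint union and changes sign with the orientation. If $(N,\psi)=\partial(X,\psi)$, it equals the signature defect of $X$.
\end{theorem}

\section{Signature cocycles and bounded cohomology}\label{sec:bounded}

For a hermitian form, let $b_+$ and $b_-$ be the largest dimensions of a positive and of a negative definite subspace. The signature is $b_+-b_-$.

\begin{lemma}\label{lem:codim} Let $X'\subset X$ be compact oriented $4$-manifolds, and let $d$ be the dimension of the cokernel of $H_2(X';\psi)\to H_2(X;\psi)$. Then $|\sigma(X;\psi)-\sigma(X';\psi)|\leq d$.
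\end{lemma}

\begin{proof} The map preserves intersection forms, so $\sigma(X';\psi)$ is the signature of the form on its image. Restricting to a subspace of codimension $d$ lowers each of $b_\pm$ by an amount between $0$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}] Theorem~\ref{thm:APS}, applied to $W=W(f,h)$, gives $\delta\rho_\psi=\sigma_\psi$. An element $h\in J(H)$ induces a diffeomorphism $N_f\to N_{hfh^{-1}}$. This respects $\psi$ because $h$ acts trivially on $F/H$, so $\rho_\psi$ is a class function.

A collar of $N_f\sqcup N_h$ in $W$ has zero intersection form. So Lemma~\ref{lem:codim} and the Mayer--Vietoris sequence of $W\simeq N_f\cup_\Sigma N_h$ give
\begin{equation}\label{eq:MV}
|\sigma(W;\psi)|\leq\dim\ker\big(H_1(\Sigma;\psi)\to H_1(N_f;\psi)\oplus H_1(N_h;\psi)\big).
\end{equation}
Since $\Sigma$ retracts to a wedge of $\beta_1(\Sigma)$ circles, the right side is at most $n\beta_1(\Sigma)$. The trivial character gives $|\sigma(W)|\leq\beta_1(\Sigma)$, and hence $|\sigma_\psi|\leq 2n\beta_1(\Sigma)$. The other assertions follow from this bound and $\delta\rho_\psi=\sigma_\psi$.
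\end{proof}

\section{Examples and Linear Independence}\label{sec:examples}

In this section $\partial\Sigma$ is connected, $\chi:H_1(\Sigma;\Z)\to U(1)$ is a character, and $T_\gamma$ is the right-handed Dehn twist about $\gamma$. Since $\rho_\chi$ is a quasimorphism on $\I$, its \textbf{homogenization}
$$
\hrho_\chi(f)=\lim_{N\to\infty}\rho_\chi(f^N)/N
$$
exists, and $\hrho_\chi(f^k)=k\hrho_\chi(f)$ \cite[Chapter 2]{Cal}.

A separating simple closed curve is null-homologous, so $\chi$ is trivial on it. It therefore defines a class in $H_1(\Sigma;\chi)$, up to a scalar of norm $1$. Thus two such curves have a twisted intersection number whose absolute value $|\alpha\cdot\beta|_\chi$ is well defined. Theorem~\ref{thm:B} follows from two lemmas about this number.

\begin{lemma}\label{lem:curves} Let $g\geq 2$ and $r\in\Z$. There are separating curves $\alpha,\beta$ such that $|\alpha\cdot\beta|_{\psi_\omega}=|1-\omega^r|^2$ for every $\omega\in U(1)$.
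\end{lemma}

\begin{lemma}\label{lem:twists} Let $\alpha$ and $\beta$ be separating curves.
\begin{enumerate}
\item[1.] $\hrho_\chi(T_\alpha)=0$.
\item[2.] If $|\alpha\cdot\beta|_\chi=0$, then $\hrho_\chi(T_\beta T_\alpha)=0$.
\item[3.] If $|\alpha\cdot\beta|_\chi>2$, then $\hrho_\chi(T_\beta T_\alpha)\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}] Suppose that $\sum_{k=1}^m a_k\sigma_{\omega_k}=\delta b$ on $\K_g$, with $b$ bounded and $a_m\neq 0$. Then $\phi=\sum a_k\rho_{\omega_k}-b$ is a homomorphism, and homogenizing shows that $\phi=\sum a_k\hrho_{\omega_k}$. Take $\alpha,\beta$ from Lemma~\ref{lem:curves} with $r=2^{m-1}$. The number $|1-\omega_k^r|^2$ is $0$ for $k<m$ and $4$ for $k=m$. So Lemma~\ref{lem:twists} gives the contradiction
\[
0=\phi(T_\beta)+\phi(T_\alpha)=\phi(T_\beta T_\alpha)=a_m\,\hrho_{\omega_m}(T_\beta T_\alpha)\neq 0.\qedhere
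\]
\end{proof}

\subsection{The curves}

\begin{proof}[Proof of Lemma~\ref{lem:curves}] Since $g\geq 2$, there is a chain $c_1,c_2,c_3,c_4$ of oriented simple closed curves: consecutive curves cross once, and the other pairs are disjoint. Their classes are part of a basis of $H_1(\Sigma;\Z)$, so some surjection $H_1(\Sigma;\Z)\to\Z$ takes the values $r,1,1,r$ on them. The group $\mathrm{Sp}(2g,\Z)$ is transitive on such surjections, and $\M$ maps onto $\mathrm{Sp}(2g,\Z)$ \cite[Chapter 6]{FM}. After moving the chain by a diffeomorphism, we may therefore assume that $\epsilon(c_1)=\epsilon(c_4)=r$.

Let $\alpha$ and $\beta$ be the boundaries of regular neighborhoods of $c_1\cup c_2$ and $c_3\cup c_4$. They are separating and, suitably oriented, are freely homotopic to the commutators $[c_1,c_2]$ and $[c_3,c_4]$. Put $u_i=\psi_\omega(c_i)$. In the twisted chain complexes of the two figure-eight graphs, these commutators are the cycles
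$$
(1-u_2)\,c_1-(1-u_1)\,c_2\qquad\text{and}\qquad(1-u_4)\,c_3-(1-u_3)\,c_4 .
$$
The graphs meet only at the transverse point $c_2\cap c_3$. Hence $|\alpha\cdot\beta|_{\psi_\omega}=|1-u_1|\,|1-u_4|=|1-\omega^r|^2$.
\end{proof}

\subsection{The inequality}

Let $\gamma_1,\dots,\gamma_\ell$ be a list of separating curves and let $f=T_{\gamma_\ell}\cdots T_{\gamma_1}$. Choose points $p_1,\dots,p_\ell$ in cyclic order on $\partial D^2$. Form $X$ from $\Sigma\times D^2$ by attaching a $2$-handle along each $\gamma_i\times\{p_i\}$, with framing $-1$ relative to the page $\Sigma\times\{p_i\}$. This is the Lefschetz fibration with vanishing cycles $\gamma_i$, and $\partial X=N_f$ \cite[Section 8.2]{GS}. The character $\chi$ kills the $\gamma_i$, so it extends over $X$. From now on $b_\pm$ refer to the form on $H_2(X;\chi)$.

\begin{lemma}\label{lem:ineq} $2b_+\leq\hrho_\chi(f)\leq 2(\ell-b_-)$.
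\end{lemma}

\begin{proof} Up to homotopy, $X$ is a graph with $\ell$ two-cells attached. Cap the core of the $i$th handle with the subsurface of $\Sigma\times\{p_i\}$ bounded by $\gamma_i$. This gives disjoint closed surfaces of self-intersection $-1$, whose classes $e_1,\dots,e_\ell$ form a basis of $H_2(X;\Z)$. Thus $\sigma(X)=-\ell$, and by Theorem~\ref{thm:APS},
\begin{equation}\label{eq:rho}
\rho_\chi(f)=\ell+b_+-b_-.
\end{equation}
Since $b_++b_-\leq\dim H_2(X;\chi)\leq\ell$, it follows that $2b_+\leq\rho_\chi(f)\leq 2(\ell-b_-)$.

Now repeat the list $N$ times. The resulting manifold contains $N$ disjoint copies of $(X,\chi)$, lying over $N$ disjoint half-disks in $D^2$. So its indices are at least $Nb_\pm$, and the inequality just proved gives
$$
2Nb_+\leq\rho_\chi(f^N)\leq 2N(\ell-b_-).
$$
Divide by $N$ and pass to the limit.
\end{proof}

\subsection{The spheres}

\begin{proof}[Proof of Lemma~\ref{lem:twists}] Suppose that a curve $\gamma$ occurs $k$ times in the list. Whenever $\gamma_i=\gamma_j=\gamma$ with $i\neq j$, the annulus $\gamma\times[p_i,p_j]$ over the chord $[p_i,p_j]$ and the cores of the two handles form a sphere $S_{ij}$. Its ordinary homology class is $\pm(e_i-e_j)$, as one sees by counting cores. So these spheres have self-intersection $-2$ and span a negative definite subspace of dimension $k-1$.

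The same is true with twisted coefficients. Indeed, let $\nu$ be an annular neighborhood of $\gamma$. The spheres lie in the union of $\nu\times D^2$ with the $k$ handles. This union is simply connected, so twisted and ordinary intersection numbers agree in it. Let $U_\gamma\subset H_2(X;\chi)$ be the resulting negative definite subspace of dimension $k-1$.

Make $\alpha$ and $\beta$ transverse, and consider one sphere belonging to each. If their chords are disjoint, so are the spheres. If the chords cross at $q$, the spheres meet transversely in $(\alpha\cap\beta)\times\{q\}$. Up to a common factor of norm $1$, each of these points contributes what it contributes to the twisted intersection number of $\alpha$ and $\beta$ in the fiber $\Sigma\times\{q\}$. So in this case the twisted intersection number of the spheres has absolute value $|\alpha\cdot\beta|_\chi$.

We now apply Lemma~\ref{lem:ineq} to three lists.

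1. Take $k$ copies of $\alpha$. Then $\ell=k$ and $b_-\geq k-1$, so $0\leq k\,\hrho_\chi(T_\alpha)\leq 2$ for every $k$.

2. Take $k$ copies of the pair $\alpha,\beta$. By hypothesis $U_\alpha$ is orthogonal to $U_\beta$. Then $\ell=2k$ and $b_-\geq 2k-2$, so $0\leq k\,\hrho_\chi(T_\beta T_\alpha)\leq 4$ for every $k$.

3. Take $\alpha,\beta,\alpha,\beta$. The spheres $S_{13}$ and $S_{24}$ have intersection matrix
$$
\begin{pmatrix}-2&z\\ \overline{z}&-2\end{pmatrix},\qquad |z|=|\alpha\cdot\beta|_\chi>2.
$$
Its determinant is negative, so $b_+\geq 1$. Hence $2\,\hrho_\chi(T_\beta T_\alpha)\geq 2$.
\end{proof}

The proof of Theorem~\ref{thm:B} is now complete.

\begin{remark} The argument also shows that the $\sigma_\omega$ are independent in $H^2_b(\K_g;\R)$ as $\omega$ ranges over any multiplicatively independent subset of $U(1)$. Their span therefore has the dimension of the continuum. To see this, fix $k$ in part 2 above and choose bases of spheres for $U_\alpha$ and $U_\beta$. Their joint intersection matrix has fixed negative definite diagonal blocks, and its other entries have absolute value at most $|\alpha\cdot\beta|_\chi$. So it is negative definite once $|\alpha\cdot\beta|_\chi$ is below a constant depending only on $k$. Hence $\hrho_\chi(T_\beta T_\alpha)\to 0$ as $|\alpha\cdot\beta|_\chi\to 0$. Given multiplicatively independent $\zeta_1,\dots,\zeta_m$, Kronecker's theorem provides a sequence of integers $r$ along which $(\zeta_1^r,\dots,\zeta_m^r)\to(1,\dots,1,-1)$. The relation $\sum a_j\hrho_{\zeta_j}(T_\beta T_\alpha)=0$ then again forces $a_m=0$.
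\end{remark}

\begin{remark} The elements $T_\beta T_\alpha$ from Lemma~\ref{lem:curves} are conjugate in $\M$ for all $r$, yet $\hrho_{\omega_k}$ takes different values on them. The reason is that conjugation by an element of $\M$ changes the character. In particular $\rho_\psi$ need not be invariant under conjugation by all of $\M$, contrary to the second assertion of \cite[Lemma 2.3]{CHH}.
\end{remark}

\section{More on the Meyer properties}\label{sec:more}

We first show that the remaining items of \cite[Theorem 1.1]{CHH} need correction.

\begin{example}\label{ex:counter} Let $\Sigma$ have genus $g\geq 1$ and connected boundary. Let $H=[F,F]$, let $\chi$ be a non-trivial character, and let $T$ be the twist about a boundary-parallel curve $\gamma$. Then $T$ acts on $F$ as conjugation by the boundary word $\prod[x_i,y_i]$ or its inverse. This word lies in $H$, so $T\in C(H)\cap\I$.

In the twisted chain complex of a wedge of $2g$ circles,
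$$
\gamma=\sum_i\big((1-\chi(y_i))\,x_i-(1-\chi(x_i))\,y_i\big)\neq 0.
$$
So for the list consisting of $k\geq 1$ copies of $\gamma$, the space $H_2(X;\chi)$ has dimension $k-1$ and equals $U_\gamma$. By \eqref{eq:rho},
$$
\rho_\chi(T^k)=1\quad\text{for all }k\geq 1,\qquad\text{and so}\qquad\sigma_\chi(T,T)=1.
$$
This contradicts items 6 and 7. It also contradicts \cite[Theorem 4.11]{CHH}, which would give $\sigma_\chi(T,T)=\sigma_\chi(\mathrm{id},\mathrm{id})=0$.

Since $T$ is supported in a collar, $V(T,T)$ deformation retracts to $\Sigma'\times P$, where $\Sigma'$ is the complement of that collar. The coefficient system there is pulled back from $\Sigma'$, because $\chi(\gamma)=1$. So $H_2=H_1(\Sigma')\otimes H_1(P)$, twisted or not, is carried by $\Sigma'\times\partial P$. Both signatures of $V(T,T)$ therefore vanish, which contradicts item 4.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}] 1. Suppose that $f\in J([H,H])$, so that $R_f\subset[H,H]$. First homology depends only on the fundamental group. So $H_1(N_f;\psi)$ can be computed by attaching $2$-cells to a spine of $\Sigma$ along loops in $[H,H]$. Such loops lift to null-homologous loops in the cover corresponding to $H$, so these cells have zero twisted boundary. Thus $H_1(\Sigma;\psi)\to H_1(N_f;\psi)$ is an isomorphism, and \eqref{eq:MV} gives $\sigma(W;\psi)=0$. This applies to the trivial character too, so $\sigma_\psi(f,h)=0$. The case $h\in J([H,H])$ is symmetric.

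It follows that multiplying an argument of $\rho_\psi$ on either side by $j\in J([H,H])$ adds $\rho_\psi(j)$ to its value. Hence $\sigma_\psi(jf,h)=\sigma_\psi(f,h)=\sigma_\psi(f,hj)$ for all $f,h\in J(H)$, and $\sigma_\psi$ descends.

2. Call the kernel $C$. For $f\in C$ and a based path $p$, let $d_f(p)\in H/[H,H]$ be the class of $f(p)\overline{p}$. The identity $fh(p)\overline{p}=f(h(p)\overline{p})\cdot f(p)\overline{p}$ gives $d_{fh}=d_f+d_h$ on $C$. Also $d_f=0$ exactly when $f\in J([H,H])$. So $C/J([H,H])$ is abelian, and its second bounded cohomology vanishes \cite[Chapter 2]{Cal}. By part 1, $\sigma_\psi|_C=\delta b$ for a bounded function $b$. Then $\rho_\psi-b$ is a homomorphism on $C$.

3. Write $V=V(f,h)$ and $W=W(f,h)$. The cokernel of $H_2(V;\psi)\to H_2(W;\psi)$ is the kernel of $H_2(W,V;\psi)\to H_1(V;\psi)$. By excision,
$$
H_2(W,V;\psi)\cong H_2\big(\partial\Sigma\times(D^2,S^1);\psi\big)^{2}\cong H_0(\partial\Sigma;\psi)^{2}.
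$$
Lemma~\ref{lem:codim} now gives $|\sigma(W;\psi)-\sigma(V;\psi)|\leq 2\dim H_0(\partial\Sigma;\psi)$. With trivial coefficients the kernel is zero, since the boundaries of the two meridian disks project to a basis of $H_1(P)$. So $\sigma(W)=\sigma(V)$.
\end{proof}

\section{Appendix: von Neumann dimensions and signatures}\label{sec:appendix}

We record the standard facts that make the proofs of Theorems~\ref{thm:A} and~\ref{thm:C} valid, as written, in the von Neumann case; see \cite[Chapter 8]{Luc} and \cite[Section 5]{COT}.

Homology is taken with coefficients in the algebra $\mathcal{U}\G$ of operators affiliated to the von Neumann algebra of $\G$. This ring is von Neumann regular. So finitely generated projective modules are closed under kernels, images and cokernels, and every module above is of this kind. ``Subspace'' means finitely generated submodule. The von Neumann dimension is non-negative and additive on short exact sequences, and $\dim\mathcal{U}\G=1$.

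By the spectral theorem, a hermitian form on such a module is the orthogonal sum of a positive definite, a negative definite and a zero form. Its von Neumann signature is the difference of the dimensions of the first two summands. A positive definite submodule meets the sum of the last two summands trivially, so the first summand has dimension $b_+$. Likewise the second has dimension $b_-$. Finally, by additivity, intersecting a subspace with a subspace of codimension $d$ lowers its dimension by at most $d$. This is what Lemma~\ref{lem:codim} uses.

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.

\bibitem{Baa} S. Baader, \emph{Signature spectrum of positive braids}, arXiv:2109.04729.

\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

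\bibitem{Cal} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985), 1--34.

\bibitem{CF} T. Church and B. Farb, \emph{Infinite generation of the kernels of the Magnus and Burau representations}, Algebr. Geom. Topol. 10 (2010), 837--851.

\bibitem{CP} T. Church and A. Pixton, \emph{Separating twists and the Magnus representation of the Torelli group}, arXiv:0804.3633.

\bibitem{CHH} T. D. Cochran, S. Harvey and P. D. Horn, \emph{Higher-order signature cocycles for subgroups of mapping class groups and homology cylinders}, arXiv:1003.4977.

\bibitem{COT} T. D. Cochran, K. E. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

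\bibitem{EK} H. Endo and D. Kotschick, \emph{Bounded cohomology and non-uniform perfection of mapping class groups}, Invent. Math. 144 (2001), 169--175.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Fel} P. Feller, \emph{The signature of positive braids is linearly bounded by their first Betti number}, arXiv:1311.1242.

\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Braids and signatures}, Bull. Soc. Math. France 133 (2005), 541--579.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem{Luc} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{LS} W. L\"uck and T. Schick, \emph{Various $L^2$-signatures and a topological $L^2$-signature theorem}, in High-dimensional manifold topology, World Scientific, 2003, 362--399.

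\bibitem{Mey} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973), 239--264.

\bibitem{Ram} M. Ramachandran, \emph{Von Neumann index theorems for manifolds with boundary}, J. Differential Geom. 38 (1993), 315--349.

\bibitem{Sak} T. Sakasai, \emph{A survey of Magnus representations for mapping class groups and homology cobordisms of surfaces}, arXiv:1005.5501.

\bibitem{Suz} M. Suzuki, \emph{On the kernel of the Magnus representation of the Torelli group}, Proc. Amer. Math. Soc. 133 (2005), 1865--1872.

\end{thebibliography}

\end{document}
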